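\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}

\title{Where can we recover Baire class one functions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof.]{\par\noindent\textbf{#1}\ }{\hfill$\square$\par\medskip}
\newcommand{\head}[1]{\par\bigskip\noindent{\Large\bf #1}\par\bigskip}
\newcommand{\subhead}[1]{\par\medskip\noindent{\bf #1}\par\medskip}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\maketitle

\noindent{\footnotesize{\bf Abstract.} D. Lecomte characterized the Baire class one functions between separable metrizable spaces as those that a first return algorithm, built on a good basis, recovers from a dense sequence. We extend this to every $T_1$ space with a good basis and every metric range, using linearly ordered dense sets. Well-ordered sets suffice for regular bases, but not for all good bases. The original algorithm of Darji and Evans also works in every metric space if the dense set is well-ordered, and we characterize the separable metric spaces in which a sequence suffices. Every Polish space has a complete metric of this kind, which answers a question of V. Kiss, and no infinite-dimensional Banach space is of this kind.}

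\head{1 Introduction.}

U. B. Darji and M. J. Evans proved in [DE] that a Baire class one function on a compact metric space can be computed from its values along a suitable dense sequence. To evaluate it at $x$, one keeps the terms that are closer to $x$ than all earlier terms, and passes to the limit. D. Lecomte showed in [L] that this can fail in a Polish ultrametric space. He replaced the balls by the members of a good basis, and proved that the resulting algorithm characterizes the Baire class one functions between separable metrizable spaces ([L], Theorem 4). We determine the scope of both algorithms. Throughout, $Y$ is an arbitrary metric space, basic open sets are nonempty, and weights are taken to be infinite.

\begin{stmt}{Definition 1}
A basis $\W$ of a $T_1$ space $X$ is \emph{good} if, whenever $U$ is open and $x\in U$, only finitely many members of $\W$ contain $x$ and meet $X\setminus U$. It is \emph{regular} if, in the same situation, $x$ has a neighborhood $V$ such that only finitely many members of $\W$ meet both $V$ and $X\setminus U$.
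\end{stmt}

These are P. Alexandroff's point-regular bases and A. Arhangel'ski\u{\i}'s regular bases. A $T_1$ space has a regular basis exactly when it is metrizable. A Hausdorff space has a good basis exactly when it is metacompact and developable, and such a space need not be metrizable (see [E], Section 5.4).

\begin{stmt}{Definition 2}
In the \emph{basis rule}, $X$ is a $T_1$ space with a good basis $\W$, and $\W(x):=\{W\in\W: x\in W\}$. In the \emph{ball rule}, $(X,d)$ is a metric space, and $\W(x)$ is the set of open balls centered at $x$.

A \emph{trajectory} is a linearly ordered set $D\subseteq X$ such that $D\cap W$ has a first point $c(W)$ for all $x\in X$ and $W\in\W(x)$. The \emph{path to $x$} is
$$\R(x):=\{c(W): W\in\W(x)\}.$$
A function $f:X\to Y$ is \emph{recoverable with respect to $D$} if, for each $x$, its restriction to $\R(x)\cup\{x\}$ is continuous at $x$. It is \emph{recoverable} if there is such a $D$.
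\end{stmt}

Every well-ordered dense set is a trajectory. For the basis rule, Lemma 4 shows that the path is the sequence given by Lecomte's recursion. For the ball rule, we have $\R(x)\cap B(x,\rho)=\{c(B(x,r)): r\le\rho\}$, so recoverability means that
$$f(x)=\lim_{r\to0}f\big(c(B(x,r))\big)\quad\text{for each }x.$$
If this holds with $D$ well-ordered in type at most $\omega$, then $f$ is \emph{first return recoverable} in the sense of [DE].

\begin{stmt}{Definition 3}
A function $f:X\to Y$ is \emph{Baire class one} if, for each $\varepsilon>0$, $X$ is a countable union of closed sets $F$ such that each point of $F$ has a neighborhood $U$ with $\diam f[F\cap U]\le\varepsilon$.
\end{stmt}

Open sets are $F_\sigma$ in all the spaces considered here. Thus a Baire class one function is $F_\sigma$-measurable: the inverse image of an open set is a union of relatively open subsets of countably many of the sets $F$. The converse holds if $Y$ is separable, as one sees by covering $Y$ with countably many small balls. So we recover the definition used in [L]. For metrizable $X$, Definition 3 describes R. W. Hansell's $\sigma$-discrete $F_\sigma$-measurable maps, and these are all the $F_\sigma$-measurable maps if $X$ is complete (see [H]; we will not use this).

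In Section 2, we remove the separability of $X$ and $Y$, and the metrizability of $X$, from Lecomte's theorem.

\begin{stmt}{Theorem 5}
Let $X$ be a $T_1$ space with any good basis. A function $f:X\to Y$ is recoverable if and only if it is Baire class one.
\end{stmt}

In Section 3, we ask whether the trajectory can be well-ordered. For $X$ metrizable of weight $\kappa$, it can be given order type at most $\kappa$ if the basis is regular, or if $\kappa$ is less than the dominating number $\mathfrak d$ (Theorem 10). The case $\kappa=\omega$ is Lecomte's theorem. For a certain good basis of a complete metric space of weight $\mathfrak c=2^{\aleph_0}$, no well-ordering works (Theorem 12), so the linear orders in Theorem 5 are needed. We also show that the theorem of Darji and Evans holds in every metric space, with well-ordered trajectories (Theorem 11).

In Section 4, we characterize the separable metric spaces on which every Baire class one function is first return recoverable (Theorem 14). Sufficient conditions were given in [DE] and in Theorem 8 of [L]. J. Duncan and S. Solecki characterized the Polish ultrametric spaces with this property in [DS]. For complete separable spaces, our criterion is the following.

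\begin{quote}
\it Every nonempty closed set $F$ has a nonempty relatively open subset $A$ such that, for each $y\notin F$, some finite $S\subseteq F$ satisfies $d(x,S)\le d(x,y)$ for all $x\in A$.
\end{quote}

We give two applications. The first was known for zero-dimensional spaces, and is stated as an open problem in the introduction of [Ki].

\begin{stmt}{Theorem 17}
Every Polish space has a compatible complete metric for which the first return recoverable functions are exactly the Baire class one functions.
\end{stmt}

The second is that, on a separable Banach space, the least bound on the order types needed to recover all Baire class one functions is $\omega$ in finite positive dimension, and $\omega^2$ in infinite dimension (Theorem 18).

Two ideas are borrowed. We reduce recovery to the approximation of countably many closed sets, and in Section 3 we order points lexicographically according to the closed sets containing them, after adding points of these sets to protect them. Both come from the proof of Theorem 4 in [L], which builds on [DE] and on the work of C. Freiling and R. W. Vallin [FV].

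\head{2 A characterization without separability.}

If $\W$ is a good basis and $W\in\W$, let $h(W)$ be the number of members of $\W$ properly containing $W$. This number is finite: apply Definition 1 to $U=W$ and a point of $W$.

\begin{stmt}{Lemma 4}
Let $\W$ be a good basis and $x\in X$.

(a) For each $n$, only finitely many $W\in\W(x)$ satisfy $h(W)<n$.

(b) Let $D$ be a trajectory. The increasing enumeration $(s_n)$ of $\R(x)$ is either a finite sequence ending with $x$, or a sequence of length $\omega$ tending to $x$. If $s_n\ne x$, then $s_{n+1}$ is the first $y\in D$ such that $\{x,y\}\subseteq W\subseteq X\setminus\{s_0,\dots,s_n\}$ for some $W\in\W$.
\end{stmt}

\begin{pf}
(a) We may assume that $\W(x)$ is infinite. Choose $n$ distinct members of $\W(x)$. All but finitely many members of $\W(x)$ are proper subsets of each of them.

(b) Given $W\in\W(x)$, all but finitely many $W'\in\W(x)$ are contained in $W$, and so satisfy $c(W')\ge c(W)$. Thus each point of $\R(x)$ has finitely many predecessors in $\R(x)$. Every neighborhood of $x$ meets $\R(x)$ and contains all but finitely many of its points. If $\R(x)$ is finite, then it contains $x$, since $X$ is $T_1$; and $c(W)\le x$ for each $W\in\W(x)$. Finally, $W\in\W(x)$ avoids $s_0,\dots,s_n$ if and only if $c(W)>s_n$. This gives the last assertion.
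\end{pf}

So, for a dense sequence, $\R(x)$ is the path of [L], except that [L] always puts the first term of the sequence at the beginning of the path.

\begin{stmt}{Theorem 5}
Let $X$ be a $T_1$ space with any good basis. A function $f:X\to Y$ is recoverable if and only if it is Baire class one. The trajectory can be chosen of cardinality at most the weight of $X$.
\end{stmt}

We first give two lemmas, valid for both rules.

\begin{stmt}{Lemma 6}
Every recoverable function is Baire class one.
\end{stmt}

\begin{pf}
Let $f$ be recoverable with respect to $D$. We define open sets $G_k(y)$, for $k\in\omega$ and $y\in D$. For the basis rule, $G_k(y)$ is the union of the sets $W\in\W$ such that $c(W)=y$, and either $h(W)\ge k$ or $W$ is a singleton. For the ball rule, with $d(x,\emptyset):=\infty$,
$$G_k(y):=\big\{x: d(x,y)<2^{-k}\text{ and }d(x,y)<d\big(x,\{z\in D:z<y\}\big)\big\}.$$
This is the set of $x$ such that $y=c(B(x,r))$ for some $r\le2^{-k}$.

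Put $R_k(x):=\{y\in D:x\in G_k(y)\}$. These sets form a decreasing sequence of nonempty subsets of $\R(x)$, and every neighborhood of $x$ contains one of them. For the basis rule, this uses Lemma 4(a), and the fact that $\{x\}\in\W$ if $\W(x)$ is finite. It follows that $\diam f[R_k(x)]$ tends to $0$, and that $f(x)\in\overline{f[R_k(x)]}$ for each $k$.

Fix $\varepsilon>0$. The sets $Z_k:=\{x:\diam f[R_k(x)]\le\varepsilon\}$ cover $X$. They are closed, since $X\setminus Z_k$ is the union of the sets $G_k(y)\cap G_k(z)$ with $d_Y(f(y),f(z))>\varepsilon$. If $x\in Z_k\cap G_k(y)$, then $d_Y(f(x),f(y))\le\varepsilon$. Thus $\diam f[Z_k\cap G_k(y)]\le2\varepsilon$. As the open sets $G_k(y)$, $y\in D$, cover $X$, we are done.
\end{pf}

A trajectory \emph{approximates} a closed set $F$ if each $x\in F$ has a neighborhood $U$ with $\R(x)\cap U\subseteq F$. Equivalently, $\one_F$ is recoverable with respect to it.

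\begin{stmt}{Lemma 7}
(a) If $f$ is Baire class one, then there are closed sets $F_i$, $i\in\omega$, such that $f$ is recoverable with respect to every trajectory approximating each $F_i$.

(b) If $X$ is metrizable and the $F_i$ are closed, then $f:=\sum_i3^{-i}\one_{F_i}$ is Baire class one. If $f$ is recoverable with respect to $D$, then $D$ approximates each $F_i$.
\end{stmt}

\begin{pf}
(a) List the closed sets given by Definition 3 for $\varepsilon=2^{-k}$, $k\in\omega$.

(b) The set on which $(\one_{F_i})_{i<n}$ takes a given value is $F_\sigma$, and its image under $f$ has diameter at most $3^{1-n}$. The second assertion holds because $\alpha\mapsto\sum_i3^{-i}\alpha(i)$ is a topological embedding of $2^\omega$.
\end{pf}

\begin{pf}[Proof of Theorem 5.]
By Lemmas 6 and 7, it is enough to approximate a given sequence $(F_i)$ of closed sets. Set
$$\mathcal O_n:=\{W\in\W:h(W)<n\}\cup\{X\setminus F_i:i<n\},\qquad a_n(x):=\{O\in\mathcal O_n:x\in O\}.$$
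Each $a_n(x)$ is finite, by Lemma 4. We well-order the finite sets of open sets in such a way that sets of smaller cardinality come first. Let
$$\alpha(x):=(a_1(x),a_2(x),\dots),\qquad T:=\{\alpha(x)|n: x\in X,\ n\in\omega\}.$$
We order $T$ lexicographically, each sequence preceding its proper extensions. The sequences of any fixed length are then well-ordered.

For $t\in T$, choose $p_t\in X$ such that $\alpha(p_t)$ extends $t$. Put $D:=\{p_t:t\in T\}$. For $y\in D$, let $t(y)$ be the shortest $t$ with $p_t=y$. The map $y\mapsto t(y)$ is one-to-one, and we use it to order $D$. Each point lies in countably many members of $\W$, so $|\W|$ is at most the weight of $X$. The same bound follows for $|D|$.

\smallskip
\noindent$\bullet$ Let us show that $D$ is a trajectory. For $W\in\W$, let $u_n(W)$ be the least element of $\{\alpha(y)|n:y\in W\}$. Note that $u_m(W)=u_n(W)|m$ if $m\le n$. Fix $n>h(W)$ and put $u:=u_n(W)$. As $W\in\mathcal O_n$, membership in $W$ is determined by $a_n$, so $p_u\in W$.

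Let $y\in D\cap W$ with $y\le p_u$. Then $t(y)\le t(p_u)\le u$. If $t(y)$ were not an initial segment of $u$, it would branch off to the left of $u$. We would then have $\alpha(y)|n<u$, contrary to the choice of $u$. So there are only finitely many such $y$. Therefore $c(W)$ exists, and
$$t(c(W))\text{ is an initial segment of }u_n(W)\text{ for each }n>h(W).\eqno(1)$$

\noindent$\bullet$ Let us show that $D$ approximates $F_i$. Fix $x\in F_i$ and $m>i$. Let $U$ be the intersection of the members of $a_m(x)$, or $X$ if there are none. If $y\in U$, then $a_j(y)\supseteq a_j(x)$ for each $j\le m$, so $\alpha(y)|m\ge\alpha(x)|m$. All but finitely many $W\in\W(x)$ are contained in $U$, and therefore satisfy $u_m(W)=\alpha(x)|m$.

For such a $W$, (1) shows that $t(c(W))$ is an initial segment or an extension of $\alpha(x)|m$. The first case accounts for finitely many points $c(W)$. In the second case $a_m(c(W))=a_m(x)$, so $c(W)\in F_i$. Thus $\R(x)\setminus F_i$ is finite, and some neighborhood of $x$ misses it.
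\end{pf}

\head{3 About the order of the trajectory.}

In this section $X$ is metrizable.

\subhead{(A) A construction of well-ordered trajectories.}

This part applies to both rules. We say that $S$ \emph{screens $E$ from $A$} if, for each $x\in A$, every member of $\W(x)$ that meets $E$ also meets $S$.

Fix a sequence $(F_i)$ of closed sets. Put $\sigma(x):=(\one_{F_i}(x))_{i\in\omega}$. For $s\in2^{<\omega}$, put $F_s:=\bigcap_{s(i)=1}F_i$, the empty intersection being $X$. We compare sequences of equal length lexicographically, so that
$$z\in F_s\ \Rightarrow\ \sigma(z)\big||s|\ge s.\eqno(2)$$
Fix also, for each $s$, an increasing sequence $(A_{s,n})_n$ of sets with union $F_s$. A set $C$ is \emph{$n$-saturated} if, whenever $|s|\le n$,
$$C\cap F_s\ \text{ screens }\ \{y\in C:\sigma(y)\big||s|<s\}\ \text{ from }\ A_{s,n}.$$
Any union of $n$-saturated sets is $n$-saturated.

\begin{stmt}{Lemma 8}
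Let $\mathcal I$ be a family of subsets of $X$, closed under subsets and finite unions. Assume that, for all $s$ and $n$, each $E\in\mathcal I$ disjoint from $F_s$ is screened from $A_{s,n}$ by a subset of $F_s$ belonging to $\mathcal I$. Then, for each $n$, every member of $\mathcal I$ is contained in an $n$-saturated member of $\mathcal I$.
\end{stmt}

\begin{pf}
We enlarge the given set in finitely many steps, indexed by the sequences $t\in2^n$ in increasing order. At step $t$, let $E_t$ be the set of points $y$ already present with $\sigma(y)|n=t$. Consider each $s$ with $|s|\le n$ and $t\big||s|<s$. By (2), $E_t$ misses $F_s$. We add a subset of $F_s$, belonging to $\mathcal I$, that screens $E_t$ from $A_{s,n}$.

By (2) again, each point $z$ added at step $t$ satisfies $\sigma(z)|n>t$. So no point is added to $E_t$ at step $t$ or later, and the final set is $n$-saturated.
\end{pf}

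\begin{stmt}{Lemma 9}
Let $D_n$ be closed, discrete and $n$-saturated for each $n$, and assume that $D:=\bigcup_nD_n$ is dense. Order the points $y$ of $D$ first by the least $n$ with $y\in D_n$, then by decreasing value of $\sigma(y)|n$, and then by any well-ordering. This gives a well-ordered trajectory approximating each $F_i$.
\end{stmt}

\begin{pf}
Let $x\in F_i$ and $s:=\sigma(x)|(i+1)$. Choose $m>i$ with $x\in A_{s,m}$. Let $U$ be a neighborhood of $x$ that misses $(D_0\cup\dots\cup D_m)\setminus\{x\}$, and that misses each $F_j$ with $j\le i$ and $x\notin F_j$.

Suppose that $y=c(W)\in U\setminus F_i$ for some $W\in\W(x)$. Then $\sigma(y)|(i+1)<s$, and the least $n$ with $y\in D_n$ exceeds $m$. By saturation, $W$ contains a point $z\in D_n\cap F_s$. By (2), $\sigma(z)|n>\sigma(y)|n$. So $z$ precedes $y$, which contradicts $y=c(W)$.
\end{pf}

\subhead{(B) Positive results.}

Every metrizable space has a dense subset which is a countable union of closed discrete sets, and its closed discrete subsets have cardinality at most its weight. Recall that $\mathfrak d$ is the least size of a subset of $\omega^\omega$ that is cofinal for the pointwise order.

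\begin{stmt}{Theorem 10}
Let $X$ be a metrizable space of weight $\kappa$, with a good basis $\W$. Assume that $\W$ is regular or that $\kappa<\mathfrak d$. Then every Baire class one function $f:X\to Y$ is recoverable with respect to a well-ordered trajectory of order type at most $\kappa$.
\end{stmt}

\begin{pf}
Take $(F_i)$ from Lemma 7(a), and put $A_{s,n}:=F_s$. We first find sets $D_n$ as in Lemma 9.

\smallskip
\noindent{\bf Case 1.} $\W$ is regular.

Let $\mathcal I$ be the family of closed discrete sets, and let $E\in\mathcal I$ miss $F_s$. Choose a point of $W\cap F_s$ for each $W\in\W$ meeting both $E$ and $F_s$. The set $S$ of these points screens $E$ from $F_s$. By regularity, applied to $U=X\setminus E$, each point of $F_s$ has a neighborhood containing only finitely many points of $S$. So $S\in\mathcal I$, and Lemma 8 applies. We choose $E_n\in\mathcal I$ with dense union, and an $n$-saturated $D_n\in\mathcal I$ containing $E_n$.

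\smallskip
\noindent{\bf Case 2.} $\kappa<\mathfrak d$.

Choose an increasing sequence $(Q_j)$ of closed discrete sets whose union $Q$ meets each $F_s$ in a dense subset of $F_s$. If $y\notin F_s$, then only finitely many members of $\W(y)$ meet $F_s$. So Lemma 8 applies to the family of finite subsets of $Q$. For $y\in Q$ and $n\in\omega$, choose a finite $n$-saturated set $C_n(y)\subseteq Q$ containing $y$, and an integer $g_y(n)$ with $C_n(y)\subseteq Q_{g_y(n)}$.

Since $|Q|<\mathfrak d$, there is $g\in\omega^\omega$ such that each $y\in Q$ satisfies $g_y(n)<g(n)$ for some $n$. Put
$$D_n:=\bigcup\{C_n(y):y\in Q,\ g_y(n)<g(n)\}\subseteq Q_{g(n)}.$$
These sets are closed, discrete and $n$-saturated, and their union is $Q$.

\smallskip
In both cases, Lemma 9 gives a well-ordered trajectory $D$ recovering $f$, with $|D|\le\kappa$. It remains to shorten the order.

Each $y\in D$ has a neighborhood containing no earlier point of $D$. Thus $y\in\R(y)$, and $\R(y)\setminus\{y\}$ is a finite set of predecessors of $y$. Let $H(y)$ be the smallest set containing $y$ and containing $\R(z)$ whenever it contains $z$. By induction along $D$, $H(y)$ is finite.

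Enumerate $D=\{y_\xi:\xi<|D|\}$. List successively the finite sets $H(y_\xi)\setminus\bigcup_{\eta<\xi}H(y_\eta)$, each in its old order. The new order has type at most $\kappa$, and the points of $\R(y)$ still come no later than $y$. If $y\in D\cap W$, then $c(W)\in\R(y)$. So the first point of each $W\in\W$ is unchanged, and so are the paths.
\end{pf}

\begin{stmt}{Theorem 11}
Let $(X,d)$ be any metric space, of weight $\kappa$. A function $f:X\to Y$ is Baire class one if and only if it is recoverable for the ball rule. The trajectory can be chosen well-ordered, of order type at most $\kappa\cdot\omega$. For separable $X$, this bound is $\omega^2$.
\end{stmt}

\begin{pf}
One direction is Lemma 6. For the other, we argue as in Case 1 above, and only the screens are different. Let $E$ be a nonempty closed set missing $F_s$. By paracompactness, $F_s$ has a locally finite cover by nonempty relatively open sets, each contained in a ball $B(x,d(x,E)/3)$ with $x\in F_s$. Choose a point in each member of this cover. These points form a closed discrete set $S\subseteq F_s$.

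Let $x'\in F_s$. Then $x'$ and some $z\in S$ lie in a common ball $B(x,r)$ with $r=d(x,E)/3$. Thus $d(x',z)<2r<d(x',E)$, and $S$ screens $E$ from $F_s$. So Lemmas 8 and 9 apply. The order in Lemma 9 consists of finitely many blocks for each $n$, and each block can be given order type at most $\kappa$.
\end{pf}

\subhead{(C) A good basis for which no well-ordering works.}

We give cardinals the discrete topology, and write $N_u$ for the set of infinite sequences extending a finite sequence $u$.

\begin{stmt}{Theorem 12}
Let $\kappa$ be an infinite cardinal such that $\kappa^\omega$ is a union of $\kappa$ compact sets, for example $\kappa=\mathfrak c$. There are a good basis of $\kappa^\omega$ and a Baire class one function $f:\kappa^\omega\to\mathbb R$ which is not recoverable with respect to any well-ordered trajectory.
\end{stmt}

\begin{pf}
We work in $X:=(\kappa\times\omega)^\omega$, and call $n$ the \emph{level} of the letter $(\xi,n)$. Consider the closed sets
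$$F_n:=\{x\in X: x(m)\text{ has level at least }n\text{ for each }m\ge n\}.$$
As $X\times\omega^\omega$ is homeomorphic to $\kappa^\omega$, it is a union of compact sets $K_\xi$, $\xi<\kappa$. Call $(\xi,b,\nu)$ \emph{admissible} if $(b,\nu)\in K_\xi$, $\nu$ is strictly increasing, and $b\in F_{\nu(i)}$ for each $i$. For such a triple, put
$$C_i:=N_{(b|\nu(i+2))^\frown(\xi,\nu(i))},\qquad W_i:=C_i\cup C_{i+1}.$$
Then
$$W_i\subseteq N_{b|\nu(i+2)},\qquad C_i\cap F_{\nu(i)}\ne\emptyset,\qquad C_i\cap F_{\nu(i+1)}=\emptyset.\eqno(3)$$
Let $\W$ consist of all the sets $N_u$, and all the sets $W_i$ coming from admissible triples.

\smallskip
\noindent$\bullet$ Let us show that $\W$ is good. By (3), it is enough to see that, for fixed $x$ and $n$, only finitely many sets $W_i$ with $\nu(i+2)=n$ contain $x$. Note that $i<n$.

If $x\in C_i$, then $\xi$ is the first coordinate of $x(n)$. If $x\in C_{i+1}$, then the letters $x(m)=b(m)$ with $n\le m<\nu(i+3)$ have level at least $n$, while $x(\nu(i+3))=(\xi,\nu(i+1))$ has level less than $n$. So $\xi$ is the first coordinate of the first letter $x(m)$, $m\ge n$, of level less than $n$. Thus there are at most two possible values of $\xi$.

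For fixed $\xi$ and $i$, the set $W_i$ depends only on $\nu|(i+4)$ and $b|\nu(i+3)$. These take finitely many values on the compact set $K_\xi$.

\smallskip
\noindent$\bullet$ Let $D$ be a trajectory approximating each $F_n$. By Lemma 7(b), it is enough to show that $D$ is not well-ordered.

We claim that each finite sequence $u$, of length $n$, has a proper extension $v$ whose new letters have level at least $n$, and such that
$$\big(W\in\W,\ W\subseteq N_v,\ W\cap F_n\ne\emptyset\big)\ \Rightarrow\ c(W)\in F_n.\eqno(4)$$
Suppose not. For $m\in\omega$, let $G_m$ be the union of the sets $W\in\W$ such that $c(W)\notin F_n$ and $W\subseteq N_w$ for some $w$ of length $m$. Then $G_m\cap F_n\cap N_u$ is dense and open in the nonempty closed set $F_n\cap N_u$. By Baire's theorem, some $x\in F_n$ lies in every $G_m$. So $\R(x)$ has points outside $F_n$ arbitrarily close to $x$, which is impossible.

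Starting from $u_0:=\emptyset$, let $u_{i+1}$ be the extension of $u_i$ given by the claim. Put $\nu(i):=|u_i|$ and $b:=\bigcup_iu_i$. Then $b\in F_{\nu(i)}$ for each $i$, so $(\xi,b,\nu)$ is admissible for some $\xi$.

By (3), $W_i$ is contained in $N_{u_{i+2}}$ and meets $F_{\nu(i+1)}$. By (4), $c(W_i)\in F_{\nu(i+1)}$. By (3) again, $c(W_i)\in C_{i+1}\subseteq W_{i+1}$, so $c(W_{i+1})\le c(W_i)$. These two points are distinct, since $c(W_{i+1})\in F_{\nu(i+2)}$ and $C_{i+1}$ misses $F_{\nu(i+2)}$. Thus $(c(W_i))_i$ is strictly decreasing.
\end{pf}

\noindent{\bf Remark.} The space $\omega^\omega$ is a union of $\mathfrak d$ compact sets. By induction on $n\ge1$, there are $\aleph_n$ countable subsets of $\aleph_n$ such that every countable subset is contained in one of them. So Theorem 12 applies to $\kappa=\mathfrak d$ if $\mathfrak d<\aleph_\omega$, and also if $\mathfrak d=\mathfrak c$. In both cases the bound $\mathfrak d$ in Theorem 10 is optimal. We do not know whether its optimality is provable in ZFC.

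\head{4 The exact range of U. B. Darji and M. J. Evans's method.}

In this section $(X,d)$ is a separable metric space, and we use the ball rule. If $D=(x_p)$ has order type at most $\omega$, then $x_p\in\R(x)$ exactly when $d(x,x_p)<d(x,x_q)$ for all $q<p$. So the path ends at $x$ or tends to $x$.

A finite set $S$ screens a point $y$ from $A$ exactly when
$$d(x,S)\le d(x,y)\quad\text{for each }x\in A.$$
It then screens $y$ from $\overline A$ as well.

\subhead{(A) The criterion.}

\begin{stmt}{Definition 13}
Let $F$ be closed. A set $A\subseteq F$ is \emph{sheltered in $F$} if each $y\in X\setminus F$ is screened from $A$ by a finite subset of $F$. A countable dense set $Q\subseteq X$ is \emph{adapted to $F$} if $F$ is a countable union of sets $A$ such that each $y\in Q\setminus F$ is screened from $A$ by a finite subset of $Q\cap F$.
\end{stmt}

\begin{stmt}{Theorem 14}
Consider the following statements.

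(a) Every Baire class one function from $X$ into a metric space is first return recoverable.

(b) For every sequence of closed sets, some countable dense set is adapted to all of them.

(c) Every closed set $F$ is a countable union of sets sheltered in $F$.

(d) Every nonempty closed set $F$ has a nonempty relatively open subset sheltered in $F$.

(e) Every upper semicontinuous $f:X\to\{0,1,2\}$ is first return recoverable.

\smallskip\noindent
In every separable metric space, (d) $\Rightarrow$ (c) $\Rightarrow$ (b) $\Leftrightarrow$ (a) $\Rightarrow$ (e). If $X$ is analytic, then (e) $\Rightarrow$ (c). If every closed subspace of $X$ is a Baire space, in particular if $X$ is Polish, then all five statements are equivalent.
\end{stmt}

\begin{stmt}{Lemma 15}
If a trajectory $D=(x_p)$ of order type at most $\omega$ approximates a closed set $F$, then $D$ is adapted to $F$.
\end{stmt}

\begin{pf}
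Let $A_m$ be the set of $x\in F$ such that $x_m\in\R(x)$, and such that each $x_q\in\R(x)$ with $q\ge m$ lies in $F$. These sets cover $F$. Given $m$ and $y=x_p\notin F$, put $l:=\max(m,p)$ and $S:=F\cap\{x_0,\dots,x_l\}$.

Let $x\in A_m$, and let $x_q$ be the first of the points nearest to $x$ among $x_0,\dots,x_l$. Then $x_q\in\R(x)$. Moreover $q\ge m$, since $x_m$ is closer to $x$ than its predecessors are. Thus $x_q\in S$, and $d(x,S)\le d(x,y)$.
\end{pf}

\begin{pf}[Proof of Theorem 14.]
(d) $\Rightarrow$ (c) Remove from $F$ all the relatively open sets that are countable unions of sets sheltered in $F$. By the Lindel\"of property, the removed part is itself such a union. Suppose that the remaining closed set $P$ is not empty. By (d), there is an open set $O$ such that $O\cap P$ is nonempty and sheltered in $P$, hence in $F$. But then $O\cap F$ was removed, which is absurd.

\smallskip
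\noindent(c) $\Rightarrow$ (b) Fix a decomposition as in (c) for each of the given closed sets. Start with a countable dense set. For each of its points $y$, each given $F$ not containing $y$, and each piece $A$ of $F$, add a finite subset of $F$ screening $y$ from $A$. Repeat this $\omega$ times.

\smallskip
\noindent(b) $\Rightarrow$ (a) Take $(F_i)$ from Lemma 7(a), and let $Q=\{q_n:n\in\omega\}$ be adapted to all the sets $F_s$. Let $A_{s,n}$ be the union of the first $n+1$ pieces of the corresponding decomposition of $F_s$. Lemma 8 applies to the family of finite subsets of $Q$, and gives a finite $n$-saturated set $D_n$ containing $q_n$. The trajectory of Lemma 9 then has order type at most $\omega$.

\smallskip
\noindent(a) $\Rightarrow$ (b) follows from Lemmas 7(b) and 15, and (a) $\Rightarrow$ (e) is clear.

\smallskip
For the last two assertions, we prove the following claim. \emph{Let $F$ be closed, $P$ be a nonempty second countable Baire space, and $\pi:P\to F$ be continuous. If $\pi[O]$ is not sheltered in $F$ for any nonempty open $O\subseteq P$, then (e) fails.}

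Choose nonempty open sets $O_n\subseteq P$ such that $\diam\pi[O_n]\le2^{-n}$ and every nonempty open set contains some $O_n$. Choose $y_n\notin F$ which no finite subset of $F$ screens from $\pi[O_n]$. In particular, a single point $z\in\pi[O_n]$ does not screen $y_n$. So some $x\in\pi[O_n]$ satisfies $d(x,y_n)<d(x,z)\le2^{-n}$. Thus $E:=\{y_n:n\in\omega\}$ has no accumulation point outside $F$, and $f:=\one_F+\one_{F\cup E}$ is upper semicontinuous.

Suppose that $f$ is first return recoverable with respect to $D$. Then $D$ approximates $F$. Each $y_n$ is isolated in $f^{-1}(\{1\})=E$, so it lies on its own path, and thus in $D$. Let $(A_m)$ be the decomposition of $F$ given by Lemma 15. As $P$ is a Baire space, there are $m$ and $n$ with $\pi[O_n]\subseteq\overline{A_m}$. Then a finite subset of $F$ screens $y_n$ from $\pi[O_n]$. This contradiction proves the claim.

If (d) fails for $F$ and $F$ is a Baire space, we apply the claim to the identity map of $F$.

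Finally, assume that $X$ is analytic and that (c) fails for $F$. Let $\pi:\omega^\omega\to F$ be a continuous surjection. Remove from $\omega^\omega$ all the open sets whose image is a countable union of sets sheltered in $F$. By the Lindel\"of property, the remaining closed set $P$ is nonempty, and no nonempty relatively open subset of $P$ has a sheltered image. We apply the claim to $\pi|P$.
\end{pf}

\subhead{(B) Complete metrics on Polish spaces.}

We consider the following property of a set $Z\subseteq X$.

\begin{quote}
$(*)$ For each $y\in X$ and each sequence $(z_k)$ in $Z$ with $\inf_kd(z_k,y)>0$, there are $j<k$ such that $d(z_j,z_k)\le d(z_k,y)$.
\end{quote}

\begin{stmt}{Corollary 16}
If $X$ is a countable union of sets satisfying $(*)$, then every Baire class one function on $X$ is first return recoverable.
\end{stmt}

\begin{pf}
We check (c). Let $F$ be closed and let $Z$ satisfy $(*)$. Suppose that no finite subset of $F$ screens some $y\notin F$ from $F\cap Z$. We can then choose inductively $z_k\in F\cap Z$ with $d(z_k,y)<d(z_k,z_j)$ for all $j<k$. As $d(y,F)>0$, this contradicts $(*)$.
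\end{pf}

Totally bounded sets satisfy $(*)$. In an ultrametric space, a sequence violates $(*)$ exactly when $d(z_k,y)$ decreases strictly to a positive limit. So Corollary 16 contains both parts of Theorem 8 in [L]. Such sequences are pseudo-convergent in the sense of valuation theory, a notion brought into this subject in [DS]. Property $(*)$ is also an infinite analogue of J. Nagata's dimension condition for metrics, whose connection with nearest neighbor rules is studied in [CKP].

\begin{stmt}{Theorem 17}
Every Polish space has a compatible complete metric for which the first return recoverable functions are exactly the Baire class one functions.
\end{stmt}

\begin{pf}
Every Polish space is homeomorphic to a closed subset $X$ of $\mathbb R^\omega$ ([Ke], Theorem 4.17). The formula
$$d(x,y):=\sup_n\ \min\big(2^{-n},|x(n)-y(n)|\big)$$
defines a compatible complete metric on $X$. By Lemma 6 and Corollary 16, it is enough to show that $X$ satisfies $(*)$.

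Let $\delta:=\inf_kd(z_k,y)>0$, and choose $l$ with $2^{-l}<\delta$. Passing to a subsequence, we may assume that, for each $n<l$, either $(z_k(n))_k$ converges or $|z_k(n)|$ tends to infinity. Take $j<k$ large enough, and consider the $n$-th term of the supremum defining $d(z_j,z_k)$. It is less than $\delta$ if $n\ge l$ or if $(z_k(n))_k$ converges. In the remaining case it is at most $2^{-n}$, which is the $n$-th term of the supremum defining $d(z_k,y)$. Thus $d(z_j,z_k)\le d(z_k,y)$.
\end{pf}

\subhead{(C) Banach spaces.}

We use the theorem of J. Elton and E. Odell [EO]: in every infinite-dimensional normed space, there are $\varepsilon>0$ and unit vectors $e_k$, $k\in\omega$, such that $\|e_j-e_k\|\ge1+\varepsilon$ whenever $j\ne k$.

\begin{stmt}{Theorem 18}
Let $X$ be a separable Banach space, with the metric given by its norm. The following statements are equivalent.

(a) $X$ is finite-dimensional.

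(b) Every Baire class one function on $X$ is first return recoverable.

(c) The characteristic function of every closed set is first return recoverable.

(d) Every real Baire class one function on $X$ is recoverable with respect to a well-ordered trajectory of order type less than $\omega^2$.
\end{stmt}

In particular, the bound $\omega^2$ in Theorem 11 is optimal.\medskip

\begin{pf}
By Corollary 16, (a) implies (b), and (b) implies (c) and (d). Assume now that $X$ is infinite-dimensional. Choose unit vectors $e_k$ and $0<\mu<1$ with $\|e_j-e_k\|\ge1+5\mu$ for $j\ne k$. Define $\lambda$ by $\lambda/(1-\lambda)=\mu$. For $\alpha\in\omega^\omega$ and $s\in\omega^{<\omega}$, put
$$x_\alpha:=\sum_n\lambda^ne_{\alpha(n)},\qquad y_s:=\sum_{n<|s|}\lambda^ne_{s(n)}.$$
If $\alpha$ and $\beta$ first differ at $m$, then
$$(1+3\mu)\lambda^m\le\|x_\alpha-x_\beta\|\le2(1+\mu)\lambda^m.\eqno(5)$$
So $F:=\{x_\alpha:\alpha\in\omega^\omega\}$ is closed, and the sets $F^s:=\{x_\alpha:\alpha\in N_s\}$ form a basis of $F$. Both $F$ and the balls $B_s:=B(y_s,\mu\lambda^{|s|})$ are contained in $B(0,3)$.

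Let $y\in B_s$ and $n:=|s|$. No finite set $S\subseteq F$ screens $y$ from $F^s$. Indeed, choose $\alpha\in N_s$ such that $\alpha(n)\ne\beta(n)$ whenever $x_\beta\in S$. By (5),
$$\|x_\alpha-y\|<(1+2\mu)\lambda^n<d(x_\alpha,S).$$
In particular $y\notin F$, since $\{y\}$ screens $y$ from any set.

Let $B$ be an open set containing $B(0,3)$. We claim that, in the metric space $B$, no trajectory $D$ of order type $\omega$ approximates $F$. Otherwise, Lemma 15 and Baire's theorem give $s$ such that each point of $D\setminus F$ is screened from $F^s$ by a finite subset of $F$. This is impossible, as $D$ meets $B_s$. Taking $B=X$, we see that (c) fails.

Now let $(H_i)$ enumerate the sets $q+rF$, where $q$ ranges over a countable dense set and $r$ over the positive rationals. Put $f:=\sum_i3^{-i}\one_{H_i}$. Suppose that $f$ is recoverable with respect to a well-ordered $D$ of order type less than $\omega^2$. By Lemma 7(b), $D$ approximates each $H_i$.

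Split $D$ into finitely many consecutive blocks of order type at most $\omega$, and let $D'$ be the first block that is somewhere dense. There are $q$ and $r$ as above such that $D'$ is dense in $B:=B(q,3r)$ and the earlier blocks miss $B$. For each ball contained in $B$, its first point in $D$ is its first point in $D'\cap B$. So $D'\cap B$ approximates $q+rF$ in $B$. After a homothety, this contradicts the claim. Thus (d) fails.
\end{pf}

\subhead{(D) The condition of Corollary 16 is not necessary.}

One might hope to replace the criterion of Theorem 14 by the simpler decomposition of Corollary 16. This is not possible, even for complete spaces.

\begin{stmt}{Proposition 19}
There is a compatible complete metric on $\omega^\omega$ for which every Baire class one function is first return recoverable, although $\omega^\omega$ is not a countable union of sets satisfying $(*)$.
\end{stmt}

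\begin{pf}
A \emph{pattern of size $\ell\ge1$} is a set of $\ell$ elements of $\omega^\ell$ with distinct first terms. Let $(P_m)$ list each pattern infinitely often. Write $x[n,\ell]:=(x(n),\dots,x(n+\ell-1))$. If $x$ and $x'$ first differ at $n$, with $x(n)>x'(n)$, and if $P_{x(n)}$ has size $\ell$, put
$$d(x,x')=d(x',x):=\begin{cases}4^{-n}+4^{-n-\ell}&\text{if }x'[n,\ell]\in P_{x(n)},\\ 4^{-n}&\text{otherwise.}\end{cases}$$
The triangle inequality is clear for three points that pairwise first differ at the same place. Otherwise, two of them, $x'$ and $x''$, first differ at some $n'$, and the third point $x$ first differs from both at some $n<n'$. If $d(x,x')\ne d(x,x'')$, then $x(n)>x'(n)$ and $n'<n+\ell$. The difference of these distances is then $4^{-n-\ell}\le d(x',x'')$. So $d$ is a metric. It is compatible and complete, being within a factor $5/4$ of the ultrametric $4^{-n}$.

\smallskip
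\noindent$\bullet$ In a countable cover of $\omega^\omega$, some set $Z$ is dense in some $N_s$. Put $n:=|s|$ and $y:=s^\frown0^\omega$. Choose inductively $z_k\in Z\cap N_s$ such that $0<z_0(n)<z_1(n)<\dots$ and $P_{z_k(n)}=\{z_j[n,k]:j<k\}$ for $k\ge1$. Then $d(z_k,y)=4^{-n}<d(z_k,z_j)$ for all $j<k$, so $Z$ does not satisfy $(*)$.

\smallskip
\noindent$\bullet$ We check statement (d) of Theorem 14. Singletons are sheltered, so we may assume that $F$ has no isolated point. We show that, for each $t$ of length $n$ with $F\cap N_t\ne\emptyset$, there is a finite $S_t\subseteq F\cap N_t$ such that $d(x,S_t)\le4^{-n}$ for all $x\in F\cap N_t$.

Choose $w,w'\in F\cap N_t$ and $L$ such that $w(n)=w'(n)$ and $w[n,L]\ne w'[n,L]$. Let $M:=\{x(n):x\in F\cap N_t\}$. Choose a finite $S_t\subseteq F\cap N_t$ containing $w$ and $w'$, such that $I:=\{z(n):z\in S_t\}$ is an initial segment of $M$, and either $I=M$ or $|I|\ge L$.

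Let $x\in F\cap N_t$. If $x(n)\in I$, then $d(x,S_t)<4^{-n}$. Otherwise $x(n)>\max I$; let $\ell$ be the size of $P_{x(n)}$. If $\ell<L$, then some element of $I$ is not a first term in $P_{x(n)}$. If $\ell\ge L$, then $P_{x(n)}$ does not contain both $w[n,\ell]$ and $w'[n,\ell]$. In both cases some point of $S_t$ is at distance $4^{-n}$ from $x$.

Finally, let $y\notin F$. Only finitely many sets $N_{y|n}$ meet $F$, and the union of the corresponding sets $S_{y|n}$ screens $y$ from $F$. Thus $F$ is sheltered in itself.
\end{pf}

\head{5 References.}

\noindent[CKP]\ \ B. Collins, S. Kumari and V. G. Pestov, {\it Universal consistency of the $k$-NN rule in metric spaces and Nagata dimension}, arXiv:2003.00894

\noindent[DE]\ \ U. B. Darji and M. J. Evans, {\it Recovering Baire 1 functions}, Mathematika 42 (1995), 43--48

\noindent[DS]\ \ J. Duncan and S. Solecki, {\it Recovering Baire one functions on ultrametric spaces}, J. Math. Anal. Appl. (2009)

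\noindent[EO]\ \ J. Elton and E. Odell, {\it The unit ball of every infinite-dimensional normed linear space contains a $(1+\varepsilon)$-separated sequence}, Colloq. Math. 44 (1981), 105--109

\noindent[E]\ \ R. Engelking, {\it General Topology}, Heldermann, 1989

\noindent[FV]\ \ C. Freiling and R. W. Vallin, {\it Simultaneous recovery of Baire one functions}, Real Anal. Exchange 22 (1996/97), 346--349

\noindent[H]\ \ R. W. Hansell, {\it Borel measurable mappings for nonseparable metric spaces}, Trans. Amer. Math. Soc. 161 (1971), 145--169

\noindent[Ke]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent[Ki]\ \ V. Kiss, {\it A game characterizing Baire class 1 functions}, arXiv:1704.08096

\noindent[L]\ \ D. Lecomte, {\it How can we recover Baire class one functions?}, Mathematika 50 (2003), 171--198; arXiv:0710.0155

\end{document}
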